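\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
\Large\bf An index formula and solvability of nonlocal elliptic problems in dihedral angles
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
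\end{center}

\begin{abstract}
We study elliptic equations of order $2m$ in dihedral angles with nonlocal conditions of arbitrary orders, which need not be normal. The index of the associated problem in plane angles is computed from determinants of ordinary differential problems. This gives a solvability criterion in weighted $L_p$ spaces, $1<p<\infty$, and identifies the only interval of weights on which unique solvability is possible. Vanishing of the index is not always sufficient. It is sufficient for generic nonlocal terms in dimensions $3$ and $4$, and in no higher dimension. For the Poisson equation with rotations in the nonlocal conditions, we find all admissible coefficients and weights.
\end{abstract}

\tableofcontents

\section*{Introduction}

When the nonlocal terms of an elliptic problem are supported up to the boundary, localization produces a model operator $\cL$ in dihedral angles. The Fredholm theory in bounded domains rests on the assumption that $\cL$ is an isomorphism of Kondrat'ev's weighted spaces (see \cite{GS}). The Fourier transform along the edge reduces $\cL$ to operators $\cL(\theta)$, $\theta\in S^{n-3}$, in plane angles.

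Skubachevskii \cite{Sk90} gave sufficient conditions for the solvability of these model problems. Using a Green formula, Gurevich \cite[Theorems 9.1--9.3]{Gu} proved that $\cL(\theta)$ is Fredholm exactly when a line $\Im\lambda=h$, determined by the weight, is free of eigenvalues of a problem on arcs. He also reduced the Fredholm property and the invertibility of $\cL$ to the invertibility of all $\cL(\theta)$; see also \cite{Gu2} and \cite[Theorems 2.1, 2.2]{GS}. These theorems concern $L_2$ spaces and normal boundary operators of orders less than $2m$. They give neither the index of $\cL(\theta)$ nor the weights for which it can be invertible.

For the Poisson equation with two real nonlocal coefficients $\alpha,\beta$, invertibility was proved in \cite[\S10]{Gu} for $|\alpha+\beta|<2$ and $h=0$. An example with $|h|\le1$ is given in \cite[Example 2.1]{GS}. Both proofs pass to functional differential equations. That approach is also the subject of \cite{Skr}, whose text was not available to us.

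We assume only ellipticity and the covering condition, and obtain the following.

1) An explicit formula for $\ind\cL(\theta)$ (Theorem~\ref{thIndex}).

2) A criterion valid for all $1<p<\infty$: the operator $\cL$ is Fredholm, or equivalently an isomorphism, if and only if the line is free of eigenvalues, the formula gives zero, and all $\cL(\theta)$ are injective. The admissible $h$, if there are any, fill exactly one gap between the eigenvalue lines (Theorem~\ref{thSolv}).

3) An answer to the question whether injectivity can be omitted. It cannot (Example~\ref{exKer}). For $n=3,4$, it is achieved by an arbitrarily small generic addition of nonlocal terms (Theorem~\ref{thGen}). For $n\ge5$, even this fails.

4) The exact range in the Poisson problem of \cite{Gu}, for complex $\alpha,\beta$ and all weights (Corollary~\ref{corPoisson}). For real coefficients and $h=0$, the condition is $\alpha+\beta>-2$. For $h=0$, we also give the exact range when a dilation is present (Theorem~\ref{thDil}).

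The formula shows in addition that \cite[Theorem 9.2]{Gu} needs a correction for $n=3$ (Example~\ref{exThree}).

Several tools are borrowed. Nonlocal terms are controlled by interior estimates, as in \cite{Sk86,Sk90,Gu}. The change of weight is Kondrat'ev's argument \cite{Ko}, and the passage to $L_p$ follows the scheme of Maz'ya and Plamenevskii \cite{MP}. Index formulas for local problems in bounded plane domains with corners were found by Eskin \cite{Es}. Our formula is proved by deformation to the Dirichlet problem after raising the orders of the boundary operators, in the spirit of \cite{AB}. No adjoint nonlocal problem is needed for this.

The problems and spaces are introduced in \S\ref{sSet}. Problems on arcs are studied in \S\ref{sArc}, and a priori estimates in \S\ref{sApr}. The main theorems are proved in \S\S\ref{sInd}, \ref{sSolv}, and \S\ref{sPoi} treats the Poisson equation. Two auxiliary lemmas used in the deformation are placed in the appendices.

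\section{Nonlocal elliptic problems. Weighted spaces and local estimates}\label{sSet}

\subsection{Problems in dihedral angles.}
Let $n\ge3$, $x=(y,z)\in\R^2\times\R^{n-2}$, $D=-i\partial$, and let $r,\varphi$ be polar coordinates of $y$. Consider angles $K_j=\{b_{j1}<\varphi<b_{j2}\}$, $j=1,\dots,N$, of openings less than $2\pi$. Their sides are denoted by $\gamma_\sigma$, $\sigma=1,\dots,2N$, where $\gamma_\sigma$ is a side of $K_{j(\sigma)}$. Put $\Omega_j=K_j\times\R^{n-2}$ and $\Gamma_\sigma=\gamma_\sigma\times\R^{n-2}$. The problem is
\begin{gather}
P_j(D_y,D_z)U_j=f_j\quad\text{in }\Omega_j,\label{eqP}\\
B_{\sigma\mu}U_{j(\sigma)}|_{\Gamma_\sigma}+\sum_q(B_{\sigma\mu q}U_{j(\sigma,q)})(\cG_{\sigma q}y,z)|_{\Gamma_\sigma}=g_{\sigma\mu},\quad \mu=1,\dots,m.\label{eqB}
\end{gather}
All differential operators are homogeneous and have constant complex coefficients. The order of $P_j$ is $2m$. The operators $B_{\sigma\mu}$ and $B_{\sigma\mu q}$ have an arbitrary common order $m_{\sigma\mu}\ge0$. The sum is finite, and its summands are called \emph{nonlocal terms}. Each $\cG_{\sigma q}$ is a rotation followed by a dilation, and it takes $\gamma_\sigma$ to an interior ray of $K_{j(\sigma,q)}$.

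\begin{condition}\label{c1}
The operators $P_j$ are elliptic.
\end{condition}

Let $t_1$ be the coordinate along $\gamma_\sigma$, increasing with $r$, and $t_2$ the coordinate along the inner normal. Let $\xi,\tau,\eta$ be dual to $t_1,t_2,z$. As $n\ge3$, for $(\xi,\eta)\ne0$ the polynomial $P_{j(\sigma)}$ has $m$ roots $\tau$ in the upper half-plane. Denote by $P^+_\sigma(\xi,\tau,\eta)$ the monic polynomial with these roots, and put
\[
B_{\sigma\mu}\equiv\sum_{\nu=1}^m b_{\sigma\mu\nu}(\xi,\eta)\tau^{\nu-1}\pmod{P^+_\sigma},\qquad
\Lambda_\sigma(\xi,\eta)=\det(b_{\sigma\mu\nu})_{\mu,\nu=1}^m .
\]
The matrix $(b_{\sigma\mu\nu})$ takes the Dirichlet data $D_{t_2}^{\nu-1}v(0)$ of a decaying solution on the half-line $t_2>0$ to the values $B_{\sigma\mu}v(0)$. The Lopatinskii determinant $\Lambda_\sigma$ is positively homogeneous of degree $\kappa_\sigma=\sum_\mu(m_{\sigma\mu}-\mu+1)$.

\begin{condition}[covering]\label{c2}
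$\Lambda_\sigma(\xi,\eta)\ne0$ for all $\sigma$ and all real $(\xi,\eta)\ne0$.
\end{condition}

Both conditions are assumed throughout. Orders of smoothness of solutions are integers $k\ge k_0=\max\{2m,\ m_{\sigma\mu}+1\}$.

For $1<p<\infty$ and $h\in\R$, define $V^k_{p,h}(\Omega_j)$ by the norm
\[
\|U\|^p=\sum_{|\alpha|\le k}\int_{\Omega_j}r^{p(h+|\alpha|)-2}|D^\alpha U|^p\,dx .
\]
Its trace space, with the quotient norm, is $V^{k-1/p}_{p,h}(\Gamma_\sigma)$. The space $H^k_a$ of \cite{Gu} is $V^k_{2,h}$ with $h=a+1-k$. Problem \eqref{eqP}, \eqref{eqB} defines a bounded operator $\cL:X^k_{p,h}\to Y^k_{p,h}$, where
\[
X^k_{p,h}=\prod_jV^k_{p,h}(\Omega_j),\qquad
Y^k_{p,h}=\prod_jV^{k-2m}_{p,h+2m}(\Omega_j)\times\prod_{\sigma,\mu}V^{k-m_{\sigma\mu}-1/p}_{p,h+m_{\sigma\mu}}(\Gamma_\sigma).
\]
Omitting the variable $z$ gives the spaces $X^k_{p,h}(K)$ and $Y^k_{p,h}(K)$.

\subsection{Problems in plane angles.}
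Replacing $D_z$ by $\eta\in\R^{n-2}$ turns $\cL$ into an operator $\cL(\eta)$. For the deformations we need a slightly larger class. A \emph{plane problem} $A$ is obtained from \eqref{eqP}, \eqref{eqB} with $n=3$ by replacing $D_z$ by $1$, where Condition~\ref{c1} holds and Condition~\ref{c2} is required only for $\eta\ge0$. We then write $\Lambda_\sigma(\xi)=\Lambda_\sigma(\xi,1)$. The principal part $A^0$ is obtained by replacing $D_z$ by $0$. Each $\cL(\theta)$, $\theta\in S^{n-3}$, is a plane problem, with $\Lambda_\sigma(\xi)=\Lambda_\sigma(\xi,\theta)$ and $A^0=\cL(0)$.

Put $\rho=r/(1+r)$ and define $E^k_{h,s}(K_j)$ by the norm
\[
\|u\|^2_{k,h,s}=\sum_{|\alpha|\le k}\int_{K_j}\rho^{2(h+|\alpha|-1)}(1+r)^{2s}|D^\alpha u|^2\,dy .
\]
The space $E^k_a$ of \cite{Gu} is the case $h=a+1-k$, $s=a$. A plane problem acts boundedly from $\cE^k_{h,s}=\prod_jE^k_{h,s}(K_j)$ to
\[
\cF^k_{h,s}=\prod_jE^{k-2m}_{h+2m,s}(K_j)\times\prod_{\sigma,\mu}E^{k-m_{\sigma\mu}-1/2}_{h+m_{\sigma\mu},s}(\gamma_\sigma),
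\]
where the last factors are again trace spaces. In all our spaces, smooth functions with compact support away from $r=0$ are dense.

\subsection{Local estimates.}
We use two classical facts on local elliptic problems with the covering condition \cite{ADN,Vo}. Let $Q\subset Q'$ be concentric balls or half-balls of different radii. First, a solution of class $W^{k_0}_{p_1}(Q')$, $p_1>1$, whose data have the smoothness corresponding to $W^k_p$, belongs to $W^k_p(Q)$. Its norm there is bounded by the norm of the data and its $L_p(Q')$ norm. Second, such data supported in $Q$ are attained by a $W^k_p$ function supported in $Q'$, up to an error that is one order smoother. The norms of this function and of the error are bounded by that of the data.

Fix a smooth function $\zeta(\varphi)$ on each angle, equal to $0$ near the sides and to $1$ near all the rays $\cG_{\sigma q}\gamma_\sigma$.

\begin{lemma}\label{lLoc}
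{\rm(a)} Let $u\in\cE^0_{h,s}$ be locally of class $W^{k_0}_{p_1}$ up to the sides, and let $Au\in\cF^k_{h,s}$. Then $u\in\cE^k_{h,s}$ and $\|u\|_{k,h,s}\le C(\|Au\|+\|u\|_{0,h,s})$. The same holds for $\cL$ in the spaces $X^k_{p,h}$, $Y^k_{p,h}$.

{\rm(b)} For each $F\in Y^k_{p,h}$ there is $U\in X^k_{p,h}$ with $\cL U-F\in Y^{k+1}_{p,h}$.
\end{lemma}
\begin{proof}
Cover the angles, with bounded overlap, by balls and half-balls of radii comparable to $\rho$ (for $A$) or to $r$ (for $\cL$). After rescaling, the two facts above hold uniformly on these cells.

Summing the interior estimates bounds $\zeta u$, and hence the nonlocal terms. Move these terms to the right-hand side and sum over all cells. This proves (a).

Without nonlocal terms, (b) follows from the second fact by a partition of unity. In general, let $F=(f,g)$. Apply the local case to $(f,0)$ and call the result $U_1$. Let $g_1$ be the boundary part of $\cL U_1$. Apply the local case to $(0,g-g_1)$ and call the result $U_2$. The nonlocal terms vanish on $(1-\zeta)U_2$, and $[P_j,\zeta]$ has order $2m-1$. So $U=U_1+(1-\zeta)U_2$ is as required.
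\end{proof}

\section{Nonlocal problems on arcs and their determinants}\label{sArc}

\subsection{Asymptotics of the characteristic determinant.}
For $v=(v_j(\varphi))$, let $\tilde A(\lambda)v$ be the value of $A^0(r^{i\lambda}v)$ at $r=1$. It consists of the functions $\tilde P_j(\lambda)v_j$ and of $2mN$ numbers $\tilde{\cal B}_{\sigma\mu}(\lambda)v$. Take the fundamental system of the ordinary differential equations $\tilde P_j(\lambda)v_j=0$ normalized by the Cauchy data at $\varphi=b_{j1}$. Applying the $\tilde{\cal B}_{\sigma\mu}(\lambda)$ to it gives a square matrix, whose determinant $d(\lambda)$ is entire.

Let $d_0(\lambda)$ be the same determinant for the \emph{Dirichlet problem}, in which $B_{\sigma\mu}=D_{t_2}^{\mu-1}$ and there are no nonlocal terms. Put
\[
\delta(\lambda)=d(\lambda)/d_0(\lambda).
\]
The Cauchy problem is uniquely solvable, so $\tilde A(\lambda)$ is holomorphically equivalent to the direct sum of an identity operator and the above matrix. Thus $\tilde A(\lambda)$ has index zero. Its eigenvalues, with algebraic multiplicities, are the zeros of $d$ (see \cite{GoS}).

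Write $|v|_k=\sum_{i\le k}|\lambda|^{k-i}\|v^{(i)}\|_{L_2}$ and $\kappa=\sum_\sigma\kappa_\sigma$.

\begin{lemma}\label{lArc}
Let $\lambda$ lie in a horizontal strip. For large $|\Re\lambda|$, we have $d(\lambda)\ne0$ and
\begin{equation}\label{eqAV}
|v|_k\le C\Bigl(|\tilde Pv|_{k-2m}+\sum_{\sigma,\mu}|\lambda|^{k-m_{\sigma\mu}-1/2}|\tilde{\cal B}_{\sigma\mu}v|\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{eqAs}
|\lambda|^{-\kappa}\delta(\lambda)\to\prod_\sigma\Lambda_\sigma(\pm1,0)\quad\text{as }\Re\lambda\to\pm\infty .
\end{equation}
The convergence is uniform in the strip and locally uniform in the coefficients of the boundary operators.
\end{lemma}
\begin{proof}
Without nonlocal terms, \eqref{eqAV} is the Agranovich--Vishik estimate \cite{AV}. Applying it to $\zeta v$ and using the trace inequality with parameter, we find that each nonlocal term in $\tilde{\cal B}_{\sigma\mu}v$, multiplied by $|\lambda|^{k-m_{\sigma\mu}-1/2}$, is at most
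\begin{equation}\label{eqInt}
C|\zeta v|_k\le C'\bigl(|\tilde Pv|_{k-2m}+|\lambda|^{-1}|v|_k\bigr).
\end{equation}
The last term can be absorbed. This gives \eqref{eqAV}, and hence $d(\lambda)\neq0$.

Fix $e=(e_{\sigma\nu})\in\CC^{2mN}$. Let $v$ solve $\tilde Pv=0$, with $r^{i\lambda}v$ having the Dirichlet data $|\lambda|^{\nu-1}e_{\sigma\nu}$ at $r=1$. The determinant of the map
\begin{equation}\label{eqMap}
e\mapsto(|\lambda|^{-m_{\sigma\mu}}\tilde{\cal B}_{\sigma\mu}v)
\end{equation}
is $|\lambda|^{-\kappa}\delta(\lambda)$. Estimate \eqref{eqAV} for the Dirichlet problem gives $|v|_k\le C|\lambda|^{k-1/2}$. By \eqref{eqInt}, the nonlocal terms contribute $O(|\lambda|^{-1})$ to \eqref{eqMap}.

Now regard $v$ as a function of $t$, the angular distance from $\gamma_\sigma$ multiplied by $|\lambda|$. Its $W^k_2$ norm in $t$ is bounded. Every weak limit as $\Re\lambda\to\pm\infty$ belongs to $W^k_2(\R_+)$, solves $P_{j(\sigma)}(\pm1,D_t,0)w=0$, and has the Dirichlet data $e_{\sigma\nu}$. This determines the limit. The convergence holds in $C^{k-1}$ on bounded intervals. Hence \eqref{eqMap} tends to the block diagonal matrix with blocks $(b_{\sigma\mu\nu}(\pm1,0))$. The map \eqref{eqMap} is linear in the coefficients of the boundary operators, which gives the uniformity.
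\end{proof}

\subsection{The winding number.}
Call $h\in\R$ \emph{regular} if $d$ has no zeros on the line $\Im\lambda=h$. By Lemma~\ref{lArc}, only finitely many numbers in a bounded interval are not regular. The components of the set of regular numbers are called \emph{gaps}. Let $Z(d;h_1,h_2)$ be the number of zeros of $d$, with multiplicities, strictly between the lines $\Im\lambda=h_1$ and $\Im\lambda=h_2$.

Write $[\arg f]$ for the increment of the argument of $f(\xi)$ as $\xi$ runs from $-\infty$ to $+\infty$. If $dd_0$ has no zeros on $\Im\lambda=h$, put
\[
W(h)=\frac1{2\pi}\Bigl(\sum_\sigma[\arg\Lambda_\sigma(\xi)]-[\arg\delta(\xi+ih)]\Bigr).
\]
By \eqref{eqAs} and the homogeneity of $\Lambda_\sigma$, this is an integer. It remains defined and does not change under small changes of the coefficients of the boundary operators. The argument principle and \eqref{eqAs} give
\begin{equation}\label{eqWjump}
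W(h_2)-W(h_1)=Z(d;h_1,h_2)-Z(d_0;h_1,h_2),\qquad h_1<h_2 .
\end{equation}

\subsection{The principal part in plane angles.}
\begin{lemma}\label{lKo}
For regular $h$, the operator $A^0:X^k_{2,h}(K)\to Y^k_{2,h}(K)$ is an isomorphism. Let $h_1<h_2$ be regular, and let $S$ be the span of the solutions of $A^0w=0$ of the form
\[
w=r^{i\lambda}\sum_l(\ln r)^lv_l(\varphi),\qquad h_1<\Im\lambda<h_2,
\]
with finite sums. Then $\dim S=Z(d;h_1,h_2)$. For data belonging to both spaces, the solutions with weights $h_1$ and $h_2$ differ by an element of $S$.
\end{lemma}
\begin{proof}
This is the argument of \cite{Ko} (see \cite{Sk86,Sk90} for nonlocal problems), and it needs only Lemma~\ref{lArc}. The Fourier transform in $\ln r$ turns $A^0$ into $\tilde A(\lambda)$ on $\Im\lambda=h$. Estimate \eqref{eqAV} and Plancherel's theorem give the isomorphism. The same estimate allows us to shift the line of integration, and the residues belong to $S$. The elements of $S$ correspond to the Jordan chains of $\tilde A$, so $\dim S$ is the total algebraic multiplicity of the eigenvalues in the strip.
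\end{proof}

\section{A priori estimates. Dependence of the index on the weight}\label{sApr}

\subsection{A priori estimates in plane angles.}
\begin{lemma}\label{lApr}
A plane problem $A:\cE^k_{h,s}\to\cF^k_{h,s}$ has a finite-dimensional kernel and a closed range if and only if $h$ is regular.
\end{lemma}
\begin{proof}
1) Fix a smooth $\psi(r)$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Let $A_{\rm loc}$ be $A$ without its nonlocal terms. By Conditions~\ref{c1}, \ref{c2} and the Fourier transform, the corresponding problems in the plane and in half-planes satisfy the $W^k_2$ estimate with no lower-order term. Apply these estimates to $(1+r)^s(1-\psi)u$ multiplied by angular cut-off functions. The commutators have lower order and carry an extra factor $O(1/r)$. For $r\le2$, use the cells from Lemma~\ref{lLoc}. We get
\begin{align*}
\|u\|_{k,h,s}&\le C(\|A_{\rm loc}u\|+\|u\|_{k-1,h,s-1}),\\
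\|\zeta u\|_{k,h,s}&\le C(\|Pu\|_{k-2m,h+2m,s}+\|u\|_{k-1,h,s-1}).
\end{align*}
The second inequality controls the nonlocal terms, so
\begin{equation}\label{eqRough}
\|u\|_{k,h,s}\le C(\|Au\|+\|u\|_{k-1,h,s-1}).
\end{equation}

2) Let $h$ be regular. By Lemma~\ref{lKo}, $\|\psi u\|_{k,h,s}\le C\|A^0(\psi u)\|$. The difference $A^0(\psi u)-\psi Au$ consists of terms of two kinds. Those of lower order are bounded by $\|u\|_{k-1,h+1,s-1}$. The others contain a factor $\psi(|\cG_{\sigma q}y|)-\psi(|y|)$. They involve $u$ only on a compact subset of the open angles, where the interior estimate applies. Combining this with \eqref{eqRough}, we obtain
\[
\|u\|_{k,h,s}\le C(\|Au\|+\|u\|_{k-1,h+1,s-1}).
\]
The embedding $\cE^k_{h,s}\subset\cE^{k-1}_{h+1,s-1}$ is compact. This proves sufficiency.

3) Let $u_0=r^{i\lambda}v(\varphi)\ne0$ solve $A^0u_0=0$ with $\Im\lambda=h$. Take $0\ne\psi_0\in C_0^\infty(-2,-1)$ and put
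\begin{equation}\label{eqTest}
u_T=\psi_0(T^{-1}\ln r)\,u_0 .
\end{equation}
As $T\to\infty$, the norm of $u_T$ is of order $T^{1/2}$ and $T^{-1/2}u_T\to0$ weakly. A fixed dilation changes the cut-off function by $O(1/T)$, so $Au_T$ stays bounded. This is impossible for an operator with a finite-dimensional kernel and a closed range.
\end{proof}

\subsection{Change of the weight.}
For regular $h$, the index $\ind_hA\in{\mathbb Z}\cup\{-\infty\}$ is now defined. Having a finite-dimensional kernel and a closed range is stable under perturbations of small norm, and so is this index \cite[Chapter IV, \S5]{Ka}.

\begin{lemma}\label{lJump}
The number $\ind_hA$ does not depend on $k$ and $s$. For regular $h_1<h_2$,
\[
\ind_{h_2}A=\ind_{h_1}A+Z(d;h_1,h_2).
\]
The kernel does not depend on $k$, nor on $h$ within a gap.
\end{lemma}
\begin{proof}
We use a simple observation. Let a Banach space $F_1$ be continuously and densely embedded in $F_2$, and let $R\subset F_2$ be a closed subspace. Then $R\cap F_1$ has the same codimension in $F_1$ as $R$ has in $F_2$. Indeed, the map of the quotients is injective and has dense range.

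Together with Lemma~\ref{lLoc}(a), this gives the independence of $k$. The operator $(1+r)^sA(1+r)^{-s}:\cE^k_{h,0}\to\cF^k_{h,0}$ is norm continuous in $s$, which gives the independence of $s$.

We may assume that $h_2-h_1\le1$. We claim that
\begin{equation}\label{eqSplit}
\{u\in\cE^k_{h_2,s}:\ Au\in\cF^k_{h_1,s}\}=\cE^k_{h_1,s}\oplus\psi S .
\end{equation}
Near the vertex, $A-A^0$ gains one power of $r$. Hence, for $u$ in the left-hand side, $A^0(\psi u)$ belongs to $Y^k_{2,h}(K)$ for $h=h_1,h_2$, and Lemma~\ref{lKo} gives the decomposition. For the same reason $A(\psi S)\subset\cF^k_{h_1,s}$. The sum is direct, since nonzero elements of $S$ are too singular for the weight $h_1$.

By the observation, the restriction of $A$ to the space \eqref{eqSplit}, with values in $\cF^k_{h_1,s}$, has index $\ind_{h_2}A$. Its index is also $\ind_{h_1}A+\dim S$. If $S=0$, then \eqref{eqSplit} shows that the two kernels coincide.
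\end{proof}

\section{The index of nonlocal problems in plane angles}\label{sInd}

\subsection{The Dirichlet problem.}
Put $h'=2-2m-h$ and
\[
I_0(h)=\tfrac12\sign(h-h')\,Z(d_0;h,h').
\]

\begin{lemma}\label{lDir}
If $d_0$ has no zeros on $\Im\lambda=h$, then the Dirichlet problem is Fredholm and its index is $I_0(h)$.
\end{lemma}
\begin{proof}
Denote this index by $i_P(h)$. Assume first that $h$ and $h'$ are both regular. The transposed operators $P^t_j=P_j(-D_y,1)$ have the same principal parts as $P_j(D_y,1)$, and so the same $d_0$.

Take $k=2m$. The Dirichlet data of a function in $\cE^{2m}_{h,s}$ can be prescribed arbitrarily \cite[Lemma 3.1$'$]{MP}. The dual of $\cE^0_{h+2m,s}$ with respect to $\int uv\,dy$ is $\cE^0_{h',-s}$. Hence the annihilator of the range is identified with the set of $v\in\cE^0_{h',-s}$ such that $\int Pu\cdot v\,dy=0$ for all $u$ with zero Dirichlet data. By the regularity of weak solutions \cite[Chapter 2]{LM}, such $v$ are smooth up to the sides and solve the homogeneous Dirichlet problem for $P^t$. By Lemma~\ref{lLoc}(a), they belong to $\cE^{2m}_{h',-s}$. The classical Green formula gives the converse inclusion. Interchanging $P$ and $P^t$ as well, we see that the indices are finite and
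\begin{equation}\label{eqDual}
i_P(h)=-i_{P^t}(h').
\end{equation}

Lemma~\ref{lJump} and \eqref{eqDual} imply $Z(d_0;h_1,h_2)=Z(d_0;h_1',h_2')$. Therefore $h'$ is regular whenever $h$ is, and
\[
c(P)=i_P(h)+i_P(h')
\]
does not depend on $h$. By the stability of the index, $c(P)$ is locally constant in $P$.

Let $R_\vartheta$ be the rotation by the angle $\vartheta$. The operators $P_j(R_\vartheta D_y,1)$, $0\le\vartheta\le\pi$, join $P$ to $P^t$, and their Dirichlet problems are plane problems. So $c(P)=c(P^t)$. But \eqref{eqDual} gives $c(P)=-c(P^t)$. Thus $c(P)=0$, and $2i_P(h)=i_P(h)-i_P(h')=2I_0(h)$ by Lemma~\ref{lJump}.
\end{proof}

\subsection{The general case.}
\begin{theorem}\label{thIndex}
Let $\theta\in S^{n-3}$, $k\ge k_0$, and $s\in\R$. The operator $\cL(\theta):\cE^k_{h,s}\to\cF^k_{h,s}$ is Fredholm if and only if $h$ is regular. Its index is then
\begin{equation}\label{eqIndex}
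I(h,\theta)=I_0(h)+\frac1{2\pi}\Bigl(\sum_{\sigma=1}^{2N}[\arg\Lambda_\sigma(\xi,\theta)]-[\arg\delta(\xi+ih)]\Bigr).
\end{equation}
If $d_0$ has a zero on $\Im\lambda=h$, the right-hand side is evaluated at any other sufficiently close $h$. The kernel of $\cL(\theta)$ does not depend on $k$ and $s$, nor on $h$ within a gap.
\end{theorem}
\begin{proof}
Fix the operators $P_j(D_y,\theta)$. For a plane problem $A$ with these equations, put
\[
e(A)=\ind_hA-I_0(h)-W(h)\in{\mathbb Z}\cup\{-\infty\}.
\]
By Lemmas~\ref{lJump}, \ref{lDir} and \eqref{eqWjump}, this does not depend on $h,k,s$. It is zero for the Dirichlet problem, where $\delta=\Lambda_\sigma=1$. We show that it is always zero.

1) The number $e(A)$ is constant along any path of plane problems in which the coefficients of the boundary operators vary continuously and their orders are fixed. Indeed, at a given point of the path choose a line free of zeros of $dd_0$. Both $\ind_hA$ and $W(h)$ are constant near this point. Multiplying the nonlocal terms by $t\in[0,1]$, we may therefore assume that $A$ is local.

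2) Replace one operator $B_{\sigma\mu}$ by $(D_{t_1}+c)B_{\sigma\mu}$, where $c=\pm i$. This multiplies $\Lambda_\sigma(\xi)$ by $\xi+c$ and $\delta(\lambda)$ by $\lambda+im_{\sigma\mu}$. Hence $W(h)$ changes by
\[
\tfrac12\bigl(\sign(h+m_{\sigma\mu})-\sign\Im c\bigr).
\]
For large $k$, the new operator is $A$ followed by $D_r+c$ on one boundary component. By Lemma~\ref{lRay}, the index changes by the same number. So $e(A)$ is unchanged.

3) By Lemma~\ref{lDeform}, finitely many such replacements turn $A$ and the Dirichlet problem into two problems joined by a path as in 1). Thus $e(A)=0$. In particular, the index is finite, and Lemma~\ref{lApr} gives the Fredholm criterion.

When $s$ increases, the kernel can only shrink and the dimension of the cokernel can only grow. Since the index is constant, the kernel is constant. The remaining assertions are in Lemma~\ref{lJump}.
\end{proof}

By the Sobolev embedding on cells, for regular $h$ there is $\varepsilon>0$ such that each $u\in\ker\cL(\theta)$ satisfies
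\begin{equation}\label{eqDecay}
|D^\alpha u(y)|\le C_{\alpha s}\,r^{-h+\varepsilon-|\alpha|}(1+r)^{-s}\quad\text{for all }\alpha,\ s.
\end{equation}

\begin{remark}
For $n\ge4$, the sphere $S^{n-3}$ is connected and $I(h,\theta)$ does not depend on $\theta$. For $n=3$, the difference $I(h,1)-I(h,-1)$ is the winding number of $\prod_\sigma\Lambda_\sigma$ along the clockwise circle $\xi^2+\eta^2=1$.
\end{remark}

\section{Solvability of nonlocal problems in dihedral angles}\label{sSolv}

\subsection{A criterion in weighted $L_p$ spaces.}
\begin{theorem}\label{thSolv}
Let $1<p<\infty$, $k\ge k_0$, and $h\in\R$. The following are equivalent:

{\rm(a)} $\cL:X^k_{p,h}\to Y^k_{p,h}$ is Fredholm;

{\rm(b)} $\cL:X^k_{p,h}\to Y^k_{p,h}$ is an isomorphism;

{\rm(c)} $h$ is regular and, for all $\theta\in S^{n-3}$, $I(h,\theta)=0$ and $\ker\cL(\theta)=0$.

\noindent
The set of such $h$ does not depend on $p$ and $k$. If it is not empty, it is the unique gap on which \eqref{eqIndex} vanishes.
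\end{theorem}
\begin{proof}
Condition (c) depends only on the gap, and the index strictly increases from one gap to the next. So it suffices to prove the equivalence.

1) \emph{{\rm(c)} implies {\rm(b)} for $p=2$.} Let $J$ be the gap containing $h$. By Theorem~\ref{thIndex}, $\cL(\theta)$ is invertible for all weights in $J$ and all $k,s$. The inverses are bounded uniformly in $\theta$, since the sphere is compact. Put
\[
\|u\|_\eta^2=\sum_{|\alpha|\le k}\int r^{2(h+|\alpha|-1)}(1+r|\eta|)^{2(k-|\alpha|)}|D^\alpha u|^2\,dy .
\]
Define the norms of the data in the same way, with the shifts of $k$ and $h$ used in $\cF^k_{h,s}$. For $|\eta|=1$, these are the norms of $\cE^k_{h,s}$ and $\cF^k_{h,s}$ with $s=h+k-1$. The substitution $y\mapsto|\eta|y$ shows that, in these norms, $\|\cL(\eta)^{-1}\|\le C$ and $\|\partial_\eta^\beta\cL(\eta)\|\le C|\eta|^{-|\beta|}$. Consequently,
\begin{equation}\label{eqSymb}
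\|\partial^\beta_\eta\cL(\eta)^{-1}\|\le C_\beta|\eta|^{-|\beta|},\qquad\eta\ne0 .
\end{equation}
The squared norms in $X^k_{2,h}$ and $Y^k_{2,h}$ are equivalent to $\int\|\hat U(\cdot,\eta)\|^2_\eta\,d\eta$ and $\int\|\hat F(\cdot,\eta)\|^2_\eta\,d\eta$, where the hat is the Fourier transform in $z$ (see \cite{MP}). Thus $\hat U=\cL(\eta)^{-1}\hat F$ defines the inverse of $\cL$.

2) \emph{{\rm(c)} implies {\rm(b)} for all $p$.} First let $k\ge3k_0+1$. Let $F$ be smooth, with compact support in the layer $1/2\le r\le2$, and let $U$ be the solution from 1). It is the same for all weights $h_1\in J$, because $\cL(\theta)$ is injective for all these weights and all $s$.

Let $Y'$ be the subspace of $Y^{k_0}_{2,h_1}(K)$ formed by the data supported in the layer. On $Y'$ we have $\|f\|_\eta\le C(1+|\eta|)^{k_0}\|f\|_{Y'}$. By \eqref{eqSymb} with $k_0$ and $h_1$, the function
\[
M(\eta)=(1+|\eta|^2)^{-k_0}\cL(\eta)^{-1}:\ Y'\to X^{k_0}_{2,h_1}(K)
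\]
satisfies $\|\partial^\beta M(\eta)\|\le C_\beta|\eta|^{-|\beta|}$ for all $\beta$. Such a function with values in operators between Hilbert spaces is an $L_p$ Fourier multiplier (Mikhlin's theorem, \cite[Theorem 6.1.6]{BL}). Since $k_0\ge2$, the norm of $X^{k_0}_{2,h_1}(K)$ dominates $\sup r^{h_1}|u|$. Hence, for each $y$,
\[
r^{h_1}\|U(y,\cdot)\|_{L_p(\R^{n-2})}\le C\|(1-\triangle_z)^{k_0}F\|_{L_p(\R^{n-2};Y')}\le C'\|F\|_{Y^k_{p,h}} .
\]
The last step uses $k\ge3k_0+1$ and the embedding $W^1_p\subset L_2$ on bounded plane domains.

Take $h_1=h\pm\varepsilon$. The $X^0_{p,h}$ norm of $U$ over $2^i<r<2^{i+1}$ is then at most $C2^{-\varepsilon|i|}\|F\|$. By homogeneity of $\cL$, for data supported in $2^{l-1}\le r\le2^{l+1}$ the bound is $C2^{-\varepsilon|i-l|}\|F\|$. A dyadic partition of unity in $r$ and Young's inequality give $\|U\|_{X^0_{p,h}}\le C\|F\|_{Y^k_{p,h}}$ for all smooth $F$ with compact support away from the edge. By Lemma~\ref{lLoc}(a), also $\|U\|_{X^k_{p,h}}\le C\|F\|_{Y^k_{p,h}}$. By density, the map $F\mapsto U$ extends to a two-sided inverse of $\cL$.

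For smaller $k$, injectivity follows from Lemma~\ref{lLoc}(a), and surjectivity from repeated use of Lemma~\ref{lLoc}(b).

3) \emph{{\rm(a)} is equivalent to {\rm(b)}.} Translations in $z$ are isometries commuting with $\cL$, and they tend weakly to zero at infinity. So they have no nonzero finite-dimensional invariant subspace in $X^k_{p,h}$ or in the dual of $Y^k_{p,h}$. Thus (a) implies (b), and the converse is trivial.

4) \emph{{\rm(b)} implies {\rm(c)}.} Take a real $\phi\in C_0^\infty(\R^{n-2})$ with $\int\phi^2dz=1$, and put $\phi_R(z)=\phi(z/R)$.

If $h$ is not regular, put $U=\phi_Ru_T$ with $u_T$ from \eqref{eqTest}. Then $\|U\|^p\ge cTR^{n-2}$, while $\|\cL U\|^p\le(CT^{1-p}+C_TR^{-p})R^{n-2}$. Letting $R\to\infty$ and then $T\to\infty$ contradicts (b).

If $0\ne u\in\ker\cL(\theta)$, put $U=e^{i\theta\cdot z}\phi_Ru$. By \eqref{eqDecay}, $\|\cL U\|\le CR^{-1}\|U\|$, which again contradicts (b).

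Finally, let $f$ be smooth plane data with compact support away from the vertex. Put
\[
U_R=\cL^{-1}(e^{i\theta\cdot z}\phi_Rf),\qquad u_R=R^{2-n}\int e^{-i\theta\cdot z}\phi_RU_R\,dz .
\]
We have $\|U_R\|\le CR^{(n-2)/p}$. By H\"older's inequality, the $u_R$ are bounded in $X^k_{p,h}(K)$. Integration by parts in $z$ gives $\cL(\theta)u_R\to f$ locally in $L_p$. A weak limit $u\in X^k_{p,h}(K)$ therefore solves $\cL(\theta)u=f$. By the Sobolev embedding, $|u|\le Cr^{-h}$. Lemma~\ref{lLoc}(a) now gives $u\in\cE^k_{h+\varepsilon,h-2}$ for $\varepsilon>0$. For small $\varepsilon$, the range of $\cL(\theta)$ on this space is thus both dense and closed. Hence $I(h,\theta)=I(h+\varepsilon,\theta)=0$.
\end{proof}

\subsection{Generic solvability for $n=3,4$.}
We shall use the Lyapunov--Schmidt reduction in the following form. Let $A$ be Fredholm of index zero. For small $B$, the kernel of $A+B$ is isomorphic to the kernel of a square matrix that depends analytically on $B$. This matrix equals the map $\ker A\to\operatorname{coker}A$ induced by $B$, up to $O(\|B\|^2)$.

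\begin{theorem}\label{thGen}
Let $n=3$ or $n=4$. Suppose that $h$ is regular and $I(h,\theta)=0$ for all $\theta$. Then there are finite sums of nonlocal terms $\cN_1,\dots,\cN_M$ such that, for almost all $t$ in a neighbourhood of $0$ in $\CC^M$, the operator
\[
\cL+t_1\cN_1+\dots+t_M\cN_M:\ X^k_{p,h}\to Y^k_{p,h}
\]
is an isomorphism for all $p$ and $k$. For every $n\ge5$, this assertion is false.
\end{theorem}
\begin{proof}
We work in $\cE^k_{h,s}$ with $k=k_0$ and $s=h-1$. Choose $\varepsilon>0$ so that all perturbations of $\cL(\theta)$ of norm less than $2\varepsilon$ are Fredholm of index zero, for all $\theta$.

1) Fix $\theta_0$. We construct a sum of nonlocal terms $\cN$ such that $\sup_\theta\|\cN(\theta)\|<\varepsilon$ and $\cL(\theta_0)+\cN(\theta_0)$ is invertible. Suppose that $0\ne u\in\ker\cL(\theta_0)$. Then some functional $\ell\ne0$ annihilates the range.

At least one boundary component $\ell_{\sigma\mu}$ is nonzero. Otherwise each interior component would be a distribution in $\R^2\setminus\{0\}$, supported in $\bar K_j$ and annihilated by $P_j^t$. It would be real analytic, and hence zero.

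Choose an interior ray on which $w(r)=u_j(r,\varphi)\not\equiv0$, and put $x=\ln r$. By \eqref{eqDecay}, the function $e^{(h+m_{\sigma\mu})x}w(e^x)$ and its derivatives decay exponentially. Its Fourier transform is analytic, and so is nonzero almost everywhere. Its translates therefore span a dense subspace of $W_2^{k-m_{\sigma\mu}-1/2}(\R)$. In other words, the functions $w(\chi r)$, $\chi>0$, span a dense subspace of $V^{k-m_{\sigma\mu}-1/2}_{2,h+m_{\sigma\mu}}(\gamma_\sigma)$. Since $s=h-1$, this space is continuously and densely embedded in the corresponding factor of $\cF^k_{h,s}$. So $\ell_{\sigma\mu}(w(\chi\,\cdot))\ne0$ for some $\chi$.

Add the term $t(\theta_0\cdot D_z)^{m_{\sigma\mu}}U_j(\chi r,\varphi,z)$ to the condition with indices $\sigma,\mu$. For small $t\ne0$, the Lyapunov--Schmidt matrix is nonzero, so the dimension of the kernel drops. Finitely many such steps give $\cN$.

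2) By compactness, there are $\cN_1,\dots,\cN_M$ as in 1) such that for each $\theta$ one of the operators $\cL(\theta)+\cN_i(\theta)$ is invertible. On the convex set $O=\{\sum|t_i|<2\}$, the operators $\cL(\theta)+\sum t_i\cN_i(\theta)$ are Fredholm of index zero. By the analytic Fredholm theorem, for each $\theta$ they are invertible on a dense subset of $O$.

Locally, the set $\Sigma\subset S^{n-3}\times O$ where invertibility fails is the zero set of a smooth determinant $f(\theta,t)$. For each $\theta$, this function is holomorphic in $t$ and not identically zero. At every point of $\Sigma$, some derivative $g=\partial_t^\beta f$ therefore vanishes while $\nabla_tg\ne0$. So $\Sigma$ is covered by countably many submanifolds of real codimension two. Their dimension is $2M+n-5<2M$, and the projection of $\Sigma$ to $O$ has measure zero. For all other $t$, Theorems~\ref{thIndex} and \ref{thSolv} apply.

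The assertion about $n\ge5$ is proved in Example~\ref{exKer}.
\end{proof}

\section{Nonlocal problems for the Poisson equation}\label{sPoi}

In this section $P_j=-\triangle$. If $\omega_j$ is the opening of $K_j$, then $d_0(\lambda)=\pm\prod_j\lambda^{-1}\sinh\lambda\omega_j$. In the variable $x=\ln r$, the equation $-\triangle u+u=0$ becomes
\begin{equation}\label{eqH}
u_{\varphi\varphi}=Hu,\qquad H=-\partial_x^2+e^{2x}.
\end{equation}
The operator $H$ is self-adjoint and nonnegative in $L_2(\R)$. We use a spectral representation in which $H$ is multiplication by $\tau^2$, $\tau\ge0$. It is given by the Kontorovich--Lebedev transform, but its explicit form is not needed.

\subsection{Conditions with rotations.}
Let $\varphi_\sigma$ be the polar angle of $\gamma_\sigma$. For $m_\sigma\in\{0,1\}$, $\alpha_{\sigma q}\in\CC$, and interior rays $\varphi=\varphi_{\sigma q}$, consider the conditions
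\begin{equation}\label{eqRot}
r^{-m_\sigma}\Bigl(\partial_\varphi^{m_\sigma}U_{j(\sigma)}(r,\varphi_\sigma,z)+\sum_q\alpha_{\sigma q}\partial_\varphi^{m_\sigma}U_{j(\sigma,q)}(r,\varphi_{\sigma q},z)\Bigr)=g_\sigma .
\end{equation}

\begin{theorem}\label{thRot}
For conditions \eqref{eqRot}, the operator $\cL:X^k_{p,h}\to Y^k_{p,h}$ is an isomorphism if and only if $d$ has no zeros in the strip $|\Im\lambda|\le|h|$.
\end{theorem}
\begin{proof}
The problem on arcs is $v''=\lambda^2v$ with conditions independent of $\lambda$. So $d$ and $d_0$ are even. Each $\Lambda_\sigma$ has constant argument. Hence \eqref{eqIndex} is odd in $h$, and Lemma~\ref{lJump} gives
\[
I(h,\theta)=\tfrac12\sign(h)\,Z(d;-h,h).
\]
This proves necessity.

For sufficiency, it is enough to show that the kernel is trivial for $h=0$. By \eqref{eqDecay}, an element of the kernel is a smooth function of $\varphi$ with values in the domain of $H$. In the spectral representation, for almost every $\tau$ it solves $v''=\tau^2v$ with the homogeneous conditions on arcs. Since $d(\tau)\ne0$, it vanishes.
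\end{proof}

Now let $N=1$ and $K=\{0<\varphi<\omega\}$. For $0<\varphi_0<\omega$ and $\chi>0$, consider
\begin{equation}\label{eqBS}
U(r,0,z)+\alpha U(\chi r,\varphi_0,z)=g_1,\qquad U(r,\omega,z)+\beta U(\chi r,\varphi_0,z)=g_2 .
\end{equation}
The problem of \cite[\S10]{Gu} is the case $\chi=1$, $\varphi_0=\omega/2$. There
\[
d(\lambda)=\pm\lambda^{-1}\sinh(\lambda\omega/2)\,\bigl(2\cosh(\lambda\omega/2)+\alpha+\beta\bigr),
\]
and Theorem~\ref{thRot} gives the following.

\begin{corollary}\label{corPoisson}
Let $\chi=1$, $\varphi_0=\omega/2$, and $\alpha,\beta\in\CC$. Then $\cL:X^k_{p,h}\to Y^k_{p,h}$ is an isomorphism if and only if
\[
|h|<\frac2\omega\,\Re\arccos\Bigl(-\frac{\alpha+\beta}2\Bigr),\qquad\text{where }0\le\Re\arccos\le\pi .
\]
In particular, an admissible weight exists exactly when $\alpha+\beta\notin(-\infty,-2]$.
\end{corollary}

\subsection{Conditions with a dilation.}
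Put
\[
\Phi(\lambda,\varphi)=\frac{\alpha\sinh\lambda(\omega-\varphi)+\beta\sinh\lambda\varphi}{\sinh\lambda\omega},\qquad\Phi(\lambda)=\Phi(\lambda,\varphi_0).
\]

\begin{theorem}\label{thDil}
Let $\chi\ne1$ and $\alpha,\beta\in\R$. Suppose that $\alpha\beta\ge0$ or $\varphi_0=\omega/2$. For conditions \eqref{eqBS}, the operator $\cL:X^k_{p,0}\to Y^k_{p,0}$ is an isomorphism if and only if
\begin{equation}\label{eqDil}
\Phi(0)>-1\quad\text{and}\quad\Phi(\pi/|\ln\chi|)<1 .
\end{equation}
For $\varphi_0=\omega/2$, this means $-2<\alpha+\beta<2\cosh\dfrac{\pi\omega}{2\ln\chi}$.
\end{theorem}
\begin{proof}
1) On the real line, $\Phi$ is even and does not change sign. Its modulus is nonincreasing for $\lambda\ge0$ and decays exponentially. We have $\Lambda_\sigma=1$, $I_0(0)=0$, and $\delta(\lambda)=1+\chi^{i\lambda}\Phi(\lambda)$. The curve $\delta(\R)$ avoids $(-\infty,0]$ exactly when \eqref{eqDil} holds. All its crossings of this half-line have the same direction. So \eqref{eqDil} holds if and only if $h=0$ is regular and $I(0,\theta)=0$. It remains to show that the kernel or the cokernel of $\cL(\theta)$ is then trivial.

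2) Put $(S_\chi w)(r)=w(\chi r)$. This is a translation in $x$, and so is unitary in $L_2(\R)$. We claim that
\begin{equation}\label{eqClaim}
\chi>1,\quad w\in L_2(\R),\quad w=-\Phi(\sqrt H)S_\chi w\quad\Longrightarrow\quad w=0 .
\end{equation}
Suppose that $\|w\|=1$. Since $\tau\Phi(\tau)$ is bounded, $w$ lies in the form domain of $H$. So does $S_\chi w$, and
\[
\|\sqrt HS_\chi w\|^2=\|w_x\|^2+\chi^{-2}\|e^xw\|^2<\|\sqrt Hw\|^2 .
\]
Let $\mu$ be the spectral measure of $S_\chi w$. It is a probability measure, and $\int\Phi^2d\mu=1$. Chebyshev's inequality for oppositely monotone functions gives
\[
\|\sqrt Hw\|^2=\int\tau^2\Phi^2d\mu\le\int\tau^2d\mu\int\Phi^2d\mu=\|\sqrt HS_\chi w\|^2 .
\]
This contradiction proves \eqref{eqClaim}.

3) Let $\chi>1$, $u\in\ker\cL(\theta)$, and $w=u(\cdot,\varphi_0)$. Solving \eqref{eqH} in the spectral representation, we get $u(\cdot,\varphi)=-\Phi(\sqrt H,\varphi)S_\chi w$. By \eqref{eqClaim}, $w=0$, and so $u=0$.

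4) Let $\chi<1$. We prove that $\cL(\theta)$ is onto for $k=2$, $h=s=0$. The trace space $G=E^{3/2}_{0,0}(\gamma)$ on a ray is continuously and densely embedded in $L_2(\R)$ (see Appendix~\ref{aRay}). The Dirichlet problem is invertible by Theorems~\ref{thRot} and \ref{thSolv}. Its solution with the data $(0,\alpha g,\beta g)$ is $\Phi(\sqrt H,\varphi)g$. This holds for $g\in C_0^\infty$ as in 3), and for $g\in G$ by continuity. The operator $\cL(\theta)$ takes this solution to
\[
(0,\ \alpha(1+T)g,\ \beta(1+T)g),\qquad T=S_\chi\Phi(\sqrt H).
\]
Subtracting a solution of the Dirichlet problem reduces arbitrary data to the form $(0,\alpha g,\beta g)$. The range of $\cL(\theta)$ is closed, so it suffices to show that $(1+T)G$ is dense in $G$.

For $g\in L_2(\R)$, the norms $\|(1+e^x)\Phi(\sqrt H,\varphi)g\|$ are at most $C\|g\|$, locally uniformly in $0<\varphi<\omega$. Thus the $E^0_{0,0}$ norm of this solution over a smaller angle is at most $C\|g\|$. By interior estimates, $T:L_2(\R)\to G$ is bounded. If $\ell\in G^*$ annihilates $(1+T)G$, then $\ell=-\ell\circ T$. Hence $\ell$ is given by some $v\in L_2(\R)$, and $v=-T^*v=-\Phi(\sqrt H)S_{1/\chi}v$. By \eqref{eqClaim}, $v=0$.
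\end{proof}

When \eqref{eqDil} holds, the admissible weights form the gap containing $0$. When it fails, Theorem~\ref{thDil} does not decide whether another gap is admissible.

\subsection{Two counterexamples.}
In both examples $K=\{0<\varphi<\pi/4\}$, $\gamma_1=\{\varphi=0\}$, and $\gamma_2=\{\varphi=\pi/4\}$. Here $I_0(h)=0$ for $|h|<4$.

\begin{example}\label{exKer}
Let $b\in\CC^{n-2}$, and let $\cG$ be the rotation and dilation taking $(t,t)$ to $(t,t/2)$. Consider
\[
\partial_{y_2}U|_{\Gamma_1}=g_1,\qquad\partial_{y_1}U|_{\Gamma_2}+(b\cdot D_zU)(\cG y,z)|_{\Gamma_2}=g_2 .
\]
For every $b$ and $\theta$,
\[
\Lambda_1=-\sqrt{\xi^2+1},\qquad\Lambda_2=\frac{i\xi-\sqrt{\xi^2+1}}{\sqrt2},\qquad\delta=\frac{\lambda^2}{\sqrt2}\Bigl(1+\cot\frac{i\pi\lambda}4\Bigr).
\]
Let $0<h<1$. Along $\Im\lambda=h$, the last factor goes from $1+i$ to $1-i$. It meets the real axis only at the point $1-\cot(\pi h/4)<0$. So $h$ is regular and $[\arg\delta]=-2\pi+3\pi/2=-\pi/2$. Also $[\arg\Lambda_1]=0$ and $[\arg\Lambda_2]=-\pi/2$. Thus $I(h,\theta)=0$.

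The operator $\cL(\theta)$ depends only on $c=b\cdot\theta$; denote it by $A(c)$. If $A(0)u=0$, then $\partial_{y_1}u$ solves the homogeneous Neumann--Dirichlet problem with the weight $h+1<2$. The determinant of that problem is $\pm\cosh(\pi\lambda/4)$, so $\partial_{y_1}u=0$ by Theorems~\ref{thRot} and \ref{thSolv}. By \eqref{eqDecay}, $u=0$. Hence $A(0)$ is invertible. On the other hand, $A(1)e^{-y_1}=0$.

Therefore $\cL$ is an isomorphism for $b=0$, while for $b=(1,0,\dots,0)$ it is not Fredholm for any weight. The functions $d$, $d_0$, $\Lambda_\sigma$ are the same in both cases. So no criterion in terms of these functions alone exists, for any $n\ge3$.

Now let $n\ge5$ and $b=(2,2i,0,\dots,0)$. The operators $A(c)$ are Fredholm for all $c\in\CC$, and $A(0)$ is invertible. So the Lyapunov--Schmidt determinant of $A(c)$ has an isolated zero at $c=1$. Its winding number on a small circle around $1$ is nonzero. The disc bounded by this circle lifts to $S^{n-3}$ by
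\[
\theta(c)=\tfrac12\bigl(\Re c,\ \Im c,\ \sqrt{4-|c|^2},\ 0,\dots,0\bigr).
\]
After any uniformly small perturbation of $\cL(\theta)$ that is continuous in $\theta$, the determinant keeps its winding number, and so still vanishes in the disc. Thus no sufficiently close problem is an isomorphism for the weight $h$. This completes the proof of Theorem~\ref{thGen}.
\end{example}

\begin{example}\label{exThree}
Let $n=3$, $h=0$, and consider the local normal conditions
\[
(\partial_{y_2}-2\partial_{y_1}+2D_z)U|_{\Gamma_1}=g_1,\qquad U|_{\Gamma_2}=g_2 .
\]
Here
\[
\Lambda_1=-\sqrt{\xi^2+\eta^2}-2i\xi+2\eta,\qquad\Lambda_2=1,\qquad\delta=-\lambda\coth(\pi\lambda/4)-2i\lambda .
\]
Condition~\ref{c2} holds, and $h=0$ is regular. The curves $\delta(\xi)$ and $\Lambda_1(\xi,\pm1)$ have the same limiting directions and meet the real axis only at $\xi=0$. The values $\delta(0)$ and $\Lambda_1(0,-1)$ are negative, and $\Lambda_1(0,1)$ is positive. So $I(0,-1)=0$ and $I(0,1)=-1$.

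Both kernels are trivial. Indeed, $w=e^{(y_1-y_2)/\sqrt2}\ge1$ solves $-\triangle w+w=0$ in $K$. For $B=\partial_{y_2}-2\partial_{y_1}+2\theta$, we have $Bw=(2\theta-3/\sqrt2)w<0$. The coefficients are real, so it suffices to consider a real element $u$ of the kernel. By \eqref{eqDecay}, $u/w$ tends to zero at the vertex and at infinity. By the maximum principle, a positive maximum of $u/w$ would be attained on $\gamma_1$. At that point $\partial_{y_1}(u/w)=0$ and $\partial_{y_2}(u/w)\le0$, whence $Bu<0$, a contradiction. The same applies to $-u$.

Thus $\cL(\pm1)$ are injective and $\cL(-1)$ is onto, but $\cL$ is not Fredholm. Theorem 9.2 of \cite{Gu} assumes surjectivity at only one point of $S^{n-3}$, and its proof uses the connectedness of the sphere. For $n=3$, surjectivity must be assumed at both points, as in \cite[Theorem 2.2]{GS}.
\end{example}

\appendix
\section{Deformation of covering systems}

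Fix a side $\gamma_\sigma$ and let $\eta\in\R$. By a covering system we mean $m$ homogeneous polynomials $B_\mu(\xi,\tau,\eta)$ whose Lopatinskii determinant does not vanish on the half-circle $C_+=\{\xi^2+\eta^2=1,\ \eta\ge0\}$.

\begin{lemma}\label{lDeform}
Given two covering systems, one can multiply their elements by products of the factors $\xi\pm i\eta$ so that all elements have the same degree $M$ and the two systems are joined by a path of covering systems of degree $M$.
\end{lemma}
\begin{proof}
For a homogeneous polynomial $B$, let $RB\in C(C_+,\CC^m)$ be the row of coefficients of its remainder modulo $P^+_\sigma$. Let $Q_M$ be the linear space of these rows for polynomials of degree $M$. Multiplication by $\xi^2+\eta^2$ does not change $RB$, so $Q_M\subset Q_{M+2}$. We claim that the union of the $Q_M$ with even $M$ is dense.

For $0\le l<m$, choose $e\in\{1,2\}$ with $e+l$ even. Take $B=\eta^ec(\xi,\eta)\tau^l$ with $c$ homogeneous of even degree. By the Stone--Weierstrass theorem, such $c$ are dense among the continuous functions on $C_+$ with equal values at the two ends. So the closure of the union contains all rows that vanish at both ends.

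The values of $RB$ at the ends correspond to the remainders of $B(1,\tau,0)$ modulo $P^+_\sigma(1,\tau,0)$ and modulo $P^+_\sigma(-1,-\tau,0)$. The roots of these two polynomials lie in opposite half-planes. By the Chinese remainder theorem, both values can be prescribed if $M\ge2m$. This proves the claim.

Using the factors $\xi+i\eta$, make all degrees in both systems equal and even. The systems then define two points of $C(C_+,GL_m(\CC))$. This set is open in the space of continuous matrix functions. It is connected, since $C_+$ is an interval. So the two points are joined in it by a polygonal path. By the claim, the rows of all vertices can be taken in one space $Q_M$.

Choose systems of degree $M$ representing the vertices. At the two endpoints, take the given systems multiplied by a power of $\xi^2+\eta^2$. Linear interpolation gives the required path.
\end{proof}

\section{A first-order operator in weighted trace spaces}\label{aRay}

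On a ray $\gamma$, put $t=r+\ln r$, so that $dt=dr/\rho$. Let $w=\rho^h(1+r)^s$. The map $g\mapsto wg$ is an isomorphism of $E^{k-1/2}_{h,s}(\gamma)$ onto $W_2^{k-1/2}(\R_t)$. Indeed, a partition of unity splits both squared norms into sums over cells of size comparable to $\rho$. After rescaling, the summands are uniformly equivalent by the ordinary trace theorem.

\begin{lemma}\label{lRay}
Let $k\ge2$, $h\ne0$, and $c=\pm i$. The operator $D_r+c:E^{k-1/2}_{h,s}(\gamma)\to E^{k-3/2}_{h+1,s}(\gamma)$ is Fredholm, and its index is $\frac12(\sign h-\sign\Im c)$.
\end{lemma}
\begin{proof}
The above isomorphisms turn it into
\[
D_t+b(t):W_2^{k-1/2}(\R)\to W_2^{k-3/2}(\R),\qquad b=i(\ln w)_t+c\rho .
\]
We have $b(-\infty)=ih$ and $b(+\infty)=c$, and all derivatives of $b$ tend to zero. Both limits are nonreal, so the operator is Fredholm. The solution $\exp(-i\int b\,dt)$ of the homogeneous equation decays at both ends exactly when $h>0>\Im c$. The solution of the adjoint equation does so exactly when $h<0<\Im c$. Otherwise each of them grows exponentially at one end at least. This gives the index.
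\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.
\bibitem{AV} M. S. Agranovich, M. I. Vishik, Elliptic problems with a parameter and parabolic problems of general type, \emph{Uspekhi Mat. Nauk} 19:3 (1964), 53--161.
\bibitem{AB} M. F. Atiyah, R. Bott, The index problem for manifolds with boundary, in \emph{Differential Analysis}, Oxford Univ. Press, 1964, 175--186.
\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
\bibitem{Es} G. Eskin, Index formulas for elliptic boundary value problems in plane domains with corners, \emph{Trans. Amer. Math. Soc.} 314 (1989), 283--348.
\bibitem{GoS} I. C. Gohberg, E. I. Sigal, An operator generalization of the logarithmic residue theorem and Rouch\'e's theorem, \emph{Mat. Sb.} 84 (1971), 607--629.
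\bibitem{Gu} P. Gurevich, Nonlocal problems for elliptic equations in dihedral angles and the Green formula, arXiv:1404.4203.
\bibitem{Gu2} P. L. Gurevich, Solvability of nonlocal elliptic problems in dihedral angles, \emph{Mat. Zametki} 72 (2002), 178--197.
\bibitem{GS} P. L. Gurevich, A. L. Skubachevskii, On the Fredholm and unique solvability of nonlocal elliptic problems in multidimensional domains, \emph{Trans. Moscow Math. Soc.} 68 (2007), 261--336; arXiv:1404.6903.
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.
\bibitem{Ko} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 209--292.
\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.
\bibitem{MP} V. G. Maz'ya, B. A. Plamenevskii, $L_p$-estimates of solutions of elliptic boundary value problems in domains with edges, \emph{Trudy Moskov. Mat. Obshch.} 37 (1978), 49--93.
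\bibitem{Skr} M. A. Skryabin, Nonlocal elliptic problems in dihedral angles and functional differential equations, \emph{J. Math. Sci.} 129 (2005), 4227--4249.
\bibitem{Sk86} A. L. Skubachevskii, Elliptic problems with nonlocal conditions near the boundary, \emph{Mat. Sb.} 129 (1986), 279--302.
\bibitem{Sk90} A. L. Skubachevskii, Model nonlocal problems for elliptic equations in dihedral angles, \emph{Differ. Uravn.} 26 (1990), 120--131.
\bibitem{Vo} L. R. Volevich, Solvability of boundary value problems for general elliptic systems, \emph{Mat. Sb.} 68 (1965), 373--416.
\end{thebibliography}

\end{document}
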